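\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Short proofs for the Anderson model on a strip]{Short proofs of the fluctuation and
localization length bounds for the Anderson model on a strip}
\author{Claude}
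\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of Binder, Goldstein and Voda on the
Anderson model on a strip of width $W$: the lower bound for the variance of the logarithm of the
Green's function, and the bound $\exp(CW^2)$ for the localization length. The first follows by
comparing two means, and the second from one factorization of the resolvent. Both are obtained in
a stronger form, for an arbitrary Hermitian coupling across the strip.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a Hermitian $W\times W$ matrix, and let $V_i$, $i\in\ZZ\times\{1,\dots,W\}$, be
independent real random variables with a common density $v\le A_0<\infty$. The subject of this
paper is the operator on $\ell^2(\ZZ,\CC^W)$ given by
\begin{equation*}
(H\psi)_n=-\psi_{n-1}-\psi_{n+1}+S_n\psi_n,\qquad S_n=S+\diag(V_{(n,1)},\dots,V_{(n,W)}).
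\end{equation*}

Its localization length is expected to be polynomial in $W$. For random band matrices such a
bound is due to Schenker \cite{Sch09}, and the sharp one to Drogin \cite{Dro25}. For diagonal
disorder, with $S$ the periodic Laplacian, Bourgain \cite{Bou13} proved the bound
$\exp(CW(\log W)^4)$. Binder, Goldstein and Voda \cite{BGV15} treated general $S$, for densities
with substantial tails. They bounded the fluctuations of the Green's function from below and
deduced the bound $\exp(CW^2)$. We reprove these two results by elementary arguments.

To state them, fix $E\in\RR$ and call $\{n\}_W=\{n\}\times\{1,\dots,W\}$ the $n$-th
\emph{column}. Let $H_{[a,b]}$ be the Dirichlet restriction of $H$ to the columns $a,\dots,b$,
and let $G_{[a,b]}=(H_{[a,b]}-E)^{-1}$. The inverse exists almost surely, here and for any other
finite set of sites, because the determinant is a non-zero polynomial in the potentials. For
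integers $m,n$ we write $G_{[a,b]}(m,n)$ for the corresponding $W\times W$ block. The operator
norm is $\norm{\cdot}$ and the Hilbert--Schmidt norm is $\norm{\cdot}_2$. Put
\begin{equation*}
\Sigma_{[a,b]}=\norm{G_{[a,b]}(a,b)}_2^2,\qquad R=1+|E|+\norm{S}+64A_0W.
\end{equation*}
The results of \cite{BGV15} involve the values of $v$ on an interval
\begin{equation}\label{eq:window}
I=\pm[e^{CW},e^{(C+C_0)W}],\qquad C\ge C_1,
\end{equation}
with either sign. We can take $C_0=8$ and $C_1=\log\bigl(9(1+|E|+\norm{S}+64A_0)\bigr)$. With
this choice
\begin{equation}\label{eq:constants}
e^{CW}\ge 9R,\qquad e^{C_0W}\ge 2800W^2,
\end{equation}
by Bernoulli's inequality and by $e^W\ge eW$.

The fluctuation bound is proved in section~\ref{sec:column}. Its last assertion is
\cite[Theorem 1.1]{BGV15}. A random variable outside $L^2$ is understood to have infinite
variance.

\begin{theorem}\label{thm:var}
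If $T\ge9R$ and $I\supset\pm[T,2800W^2T]$, then for all $a<b$
\begin{equation*}
\var(\log\Sigma_{[a,b]})\ge(b-a-1)(T\inf\nolimits_Iv)^W.
\end{equation*}
In particular, $\var(\log\Sigma_{[a,b]})\ge(b-a-1)(\inf_Iv)^W$ for every $I$ as in
\eqref{eq:window}.
\end{theorem}

The decay estimate is proved in section~\ref{sec:decay}. Since the norm of a block bounds its
entries, part (ii) gives \cite[Theorem 1.2]{BGV15}.

\begin{theorem}\label{thm:decay}
Let $p=\PP(|V_i|\ge9R)^W$.
\begin{enumerate}[(i)]
\item For all $m,n\in[a,b]$,
\begin{equation*}
\EE\norm{G_{[a,b]}(m,n)}^{1/2}\le R^{1/2}(1-p/2)^{\lfloor|m-n|/2\rfloor}.
\end{equation*}
\item Given $B>0$ and $\beta\ge1$, there is $C_2=C_2(A_0,B,\beta,|E|,\norm{S})$ with the
following property. If $\inf_Iv\ge e^{-BW}$ for some $I$ as in \eqref{eq:window}, then for all
$a\in\ZZ$ and $L\ge\exp(2C_2W^2)$
\begin{equation*}
\PP\Bigl(\max_\pm\log\norm{G_{[a-L,a+L]}(a,a\pm L)}\le-\exp(-C_2W^2)L\Bigr)\ge1-L^{-\beta}.
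\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
The assumption $\PP(|V_i|\ge s)\le A_1/s$ of \cite{BGV15} is not needed. If
$\PP(|V_i|\ge s)\ge s^{-\alpha}$ for some $\alpha$ and all large $s$, then (i) improves the
length scale from $\exp(O(W^2))$ to $\exp(O(W\log W))$.
\end{remark}

We explain what is borrowed and where the savings come from. For Theorem~\ref{thm:var} we keep
three ideas of \cite{BGV15}. Bessel's inequality reduces the problem to a single column. In the
potentials of that column, $\Sigma_{[a,b]}$ is a rational function whose numerator has smaller
degree than its denominator. Restriction to rays leaves one variable. The difficulty is that the
poles can be located but the zeros cannot. In \cite{BGV15} it is met by estimating the
\emph{variances} of logarithmic potentials and finding a good scale by the pigeonhole principle,
with a truncation controlled by Cartan's estimate. The variant for determinants in \cite{BGV14}
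also rests on such a variance estimate.

We instead compare two \emph{means}, taken at two fixed scales. A mean of $\log|f|$ is additive
over the zeros and poles of $f$, and it commutes with the expectation over the other columns. If
it is taken with respect to the arcsine law, then the contribution of a zero obeys a sharp
one-sided bound, wherever that zero lies. Thus we need no choice of scale, no truncation, and no
Cartan estimate.

Our proof of Theorem~\ref{thm:decay} does not use Theorem~\ref{thm:var}; the criterion
\cite[Theorem 4.4]{BGV15} that links the two is bypassed rather than reproved. The closest
argument is Bourgain's \cite{Bou13}, from which we take the scheme of factoring the resolvent
across rare barriers and averaging over the columns next to them. He builds his barriers from the
theory of the case $W=1$ and, as in \cite{BGV15}, concludes by multi-scale analysis. Here a
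barrier is one column of large potentials, a device familiar from Simon and Spencer \cite{SS89}
(see also \cite{MZ17}). We estimate the product by fractional moments, as introduced by Aizenman
and Molchanov \cite{AM93}, and this handles all lengths at once.

As in \cite{BGV15}, the fluctuation bound is a case of a statement about rational functions,
which we prove in section~\ref{sec:rational}. For $J\subset\{1,\dots,N\}$ we split a point of
$\RR^N$ as $(x,x')$, where $x\in\RR^J$ and $x'$ lists the other coordinates.

\begin{theorem}\label{thm:rational}
Let $F$ be a non-zero rational function of $N$ independent random variables with density $v$.
Let $J_1,\dots,J_{N'}\subset\{1,\dots,N\}$ be disjoint sets of size $K$, and let $d,T\ge1$.
Suppose that for each $k$ there is a function $\rho_k(x')\ge0$ with
$\EE\rho_k^{1/2}\le T^{1/2}$ such that, for almost every $x'$, we have $F(\cdot,x')=P/Q$ with
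polynomials $P,Q$ on $\RR^{J_k}$ satisfying
\begin{enumerate}[(a)]
\item $0\le\deg P<\deg Q\le d$;
\item $Q(x)\ne0$ for all $x\in\CC^{J_k}$ with $\min_i|x_i|>\rho_k(x')$.
\end{enumerate}
Then for $I\supset\pm[T,700d^2T]$ we have
\begin{equation*}
\var(\log|F|)\ge N'(T\inf\nolimits_Iv)^K.
\end{equation*}
\end{theorem}

This contains \cite[Theorem 1.3]{BGV15}. There $d=K$, and for every large $s$ the denominator is
assumed to have no zeros with $\min_i|x_i|\ge s$, unless $x'$ lies in a set of probability at
most $B_0K^2/s$. Let $\rho_k(x')$ be the first such integer $s$ for which $x'$ is not
exceptional. Then $\PP(\rho_k>s)\le B_0K^2/s$ for these integers, so $\EE\rho_k^{1/2}=O(K)$, and
$T=e^{CK}$ is admissible once $C$ is large in terms of $B_0$.

\section{Fluctuations of the logarithm of a rational function}\label{sec:rational}

We start with one variable. For $t>0$ and a non-zero rational function $f=f(r)$, let
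\begin{equation*}
M_t(f)=\frac1\pi\int_0^\pi\log|f(t\cos^2\theta)|\,d\theta
\end{equation*}
be the mean of $\log|f|$ for the arcsine law on $[0,t]$. The next proof is the classical
computation of the Green function of the complement of a segment; see \cite{Ran95} for background.

\begin{lemma}\label{lem:means}
Let $f=f_1/f_2$, where $f_1,f_2$ are polynomials with $0\le\deg f_1<\deg f_2\le d$, and suppose
that the zeros of $f_2$ lie in $\{|\zeta|\le\rho\}$. Then for $t>0$ and $\lambda\ge1$
\begin{equation*}
M_t(f)-M_{\lambda t}(f)\ge\log\lambda-2d\sqrt{\rho/t}.
\end{equation*}
\end{lemma}

\begin{proof}
Given $z\in\CC$, the two solutions $w$ of $z=(w+1)^2/(4w)$ have product $1$. Take one with
$|w|\ge1$ and set $g(z)=\log|w|\ge0$. We have
\begin{equation*}
z-\cos^2\theta=\frac{(w-e^{2\ii\theta})(w-e^{-2\ii\theta})}{4w},
\end{equation*}
and $\log|w-e^{\pm2\ii\theta}|$ has mean $\log|w|$. Hence
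$M_t(r-\zeta)=\log(t/4)+g(\zeta/t)$. Since $z-1=(w-1)^2/(4w)$, the parallelogram law gives
\begin{equation*}
\cosh g(z)=|z|+|z-1|.
\end{equation*}
The right-hand side is convex and is minimal at $z=0$, so $g(z/\lambda)\le g(z)$. It is at most
$1+2|z|$, while $\cosh g\ge1+g^2/2$, so $g(z)\le2\sqrt{|z|}$. Therefore, for every $\zeta\in\CC$,
\begin{equation*}
\log\lambda-2\sqrt{|\zeta|/t}\le M_{\lambda t}(r-\zeta)-M_t(r-\zeta)\le\log\lambda.
\end{equation*}
Now factor $f$, and apply the upper bound to the zeros of $f_1$ and the lower bound to those of
$f_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $h=\log|F|$ and $\delta=(T\inf_Iv)^K$. We may assume that $h\in L^2$ and $\delta>0$. Let
$h_k(x)$, $x\in\RR^{J_k}$, be the expectation of $h(x,x')$ over $x'$. The random variables $h_k$
are independent and $\cov(h,h_k)=\var(h_k)$, so
\begin{equation*}
0\le\var\Bigl(h-\sum_kh_k\Bigr)=\var(h)-\sum_k\var(h_k).
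\end{equation*}
It is therefore enough to show that $\var(h_k)\ge\delta$ for each $k$.

Let $y$ be uniform in the cube $\pm[T,2T]^{J_k}$, with the sign from the statement, and let
$\theta$ be uniform in $[0,\pi]$, with $y,\theta,x'$ independent. Put
\begin{equation*}
\xi_t=(1+t\cos^2\theta)\,y,\qquad t\in\{t_1,t_2\},\quad t_1=16d^2,\quad t_2=e^3t_1.
\end{equation*}
Given $\theta$, the point $\xi_t$ is uniform in a cube of side at least $T$. This cube lies in
$I^{J_k}$, because $2(1+t_2)\le700d^2$. So the density of $\xi_t$ is at most $T^{-K}$ on
$I^{J_k}$ and zero elsewhere, and is thus bounded by $\delta^{-1}\prod_iv(x_i)$. It follows that
$h(\xi_t,x')$ is integrable and that
\begin{equation}\label{eq:domination}
\var(h_k)\ge\delta\,\EE\bigl[(h_k(\xi_t)-\EE h)^2\bigr]
\ge\delta\,\bigl(\EE h_k(\xi_t)-\EE h\bigr)^2.
\end{equation}

Fix $x'$ for which (a) and (b) hold, and consider $f(r)=P((1+r)y)/Q((1+r)y)$. For almost every
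$y$ the top homogeneous parts of $P$ and $Q$ do not vanish at $y$, and then the numerator and
denominator of $f$ have degrees $\deg P$ and $\deg Q$. By (b), each zero $\zeta$ of the
denominator satisfies $|1+\zeta|T\le\rho_k$, so $|\zeta|\le1+\rho_k/T$.
Lemma~\ref{lem:means} gives
\begin{equation*}
M_{t_1}(f)-M_{t_2}(f)\ge3-\tfrac12\sqrt{1+\rho_k/T}\ge\tfrac52-\tfrac12\sqrt{\rho_k/T}.
\end{equation*}
Now $M_t(f)$ is the average of $h(\xi_t,x')$ over $\theta$. Averaging also over $y$ and $x'$, we
get
\begin{equation*}
\EE h_k(\xi_{t_1})-\EE h_k(\xi_{t_2})\ge2.
\end{equation*}
One of these two means is thus at distance at least $1$ from $\EE h$, and
\eqref{eq:domination} yields $\var(h_k)\ge\delta$.
\end{proof}

\section{The Green's function in terms of the potentials of one column}\label{sec:column}

In this section we check the hypotheses of Theorem~\ref{thm:rational} for $F=\Sigma_{[a,b]}$,
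which is a rational function of the real variables $V_i$ by Cramer's rule. The standard facts
used here and in the next section are recalled in the appendices.

\begin{proof}[Proof of Theorem~\ref{thm:var}]
First, $\Sigma_{[a,b]}>0$ whenever $G_{[a,b]}$ exists. Indeed, for $u\ne0$ the non-zero vector
$\psi_n=G_{[a,b]}(n,b)u$ solves $\psi_{n+1}=(S_n-E)\psi_n-\psi_{n-1}$ for $a\le n<b$, with
$\psi_{a-1}=0$. This forces $\psi_a\ne0$.

For $a<k<b$ let $J_k=\{k\}_W$, and let $x$ be the vector of potentials in this column. By
\eqref{eq:resolvent}, used on each side of the column, and by \eqref{eq:schur},
\begin{equation*}
G_{[a,b]}(a,b)=X\,G_{[a,b]}(k,k)\,Y=X(\diag x+A)^{-1}Y,
\end{equation*}
where $X=G_{[a,k-1]}(a,k-1)$, $Y=G_{[k+1,b]}(k+1,b)$ and
\begin{equation*}
A=S-E-G_{[a,k-1]}(k-1,k-1)-G_{[k+1,b]}(k+1,k+1).
\end{equation*}
These three matrices do not depend on $x$, and $A$ is Hermitian. Hence for real $x$ we have
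$\Sigma_{[a,b]}=P(x)/Q(x)$, with the polynomials
\begin{equation*}
P(x)=\norm{X\adj(\diag x+A)\,Y}_2^2,\qquad Q(x)=\bigl(\det(\diag x+A)\bigr)^2.
\end{equation*}
We have seen that $P\not\equiv0$. The entries of the adjugate are minors of order $W-1$, so
$\deg P\le2W-2$, whereas $\deg Q=2W$. This is (a), with $d=2W$. For complex $x$ with
$\min_i|x_i|>\norm{A}$ the matrix $\diag x+A$ is invertible, so (b) holds with
$\rho_k=\norm{A}$. By the subadditivity of the square root and Lemma~\ref{lem:wegner},
\begin{equation*}
\EE\rho_k^{1/2}\le\norm{S-E}^{1/2}+2R^{1/2}\le3R^{1/2}\le T^{1/2}.
\end{equation*}
Theorem~\ref{thm:rational}, with $K=W$ and $N'=b-a-1$, gives the first assertion. For the second
take $T=e^{CW}$ and use \eqref{eq:constants}.
\end{proof}

\section{Columns of large potentials force exponential decay}\label{sec:decay}

Call the column $k$ a \emph{barrier} if $|V_i|\ge9R$ for all $i\in\{k\}_W$. This has probability
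$p$. As $\norm{S-E}\le R$, it implies $\norm{(S_k-E)^{-1}}\le1/(4R)$. We look for barriers only
in every second column, and keep the other columns free for averaging.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
(i) By self-adjointness we may assume $m\le n$. Let $a\le l<k<n$. The $(l,k)$ block of the
identity $G_{[a,k]}(H_{[a,k]}-E)=1$ reads $G_{[a,k]}(l,k)(S_k-E)=G_{[a,k]}(l,k-1)$. If $k$ is a
barrier, this and \eqref{eq:resolvent} give
\begin{equation}\label{eq:barrier}
\norm{G_{[a,b]}(l,n)}\le\frac1{4R}\norm{G_{[a,k]}(l,k-1)}\,\norm{G_{[a,b]}(k+1,n)}.
\end{equation}

Let $\mathcal K=\{k:\ m<k<n,\ k-m\text{ odd}\}$, a set of $\lfloor(n-m)/2\rfloor$ columns, and
condition on the potentials in these columns. Let $k_1<\dots<k_s$ be the barriers in
$\mathcal K$, and put $k_0=m-1$. Iterating \eqref{eq:barrier}, we get
\begin{equation*}
\norm{G_{[a,b]}(m,n)}^{1/2}\le(4R)^{-s/2}Z_1\cdots Z_{s+1},
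\end{equation*}
where
\begin{equation*}
Z_j=\norm{G_{[a,k_j]}(k_{j-1}+1,k_j-1)}^{1/2}\quad(j\le s),\qquad
Z_{s+1}=\norm{G_{[a,b]}(k_s+1,n)}^{1/2}.
\end{equation*}
The one or two columns that index the block in $Z_j$ are not in $\mathcal K$. They lie strictly
to the right of $k_{j-1}$, so $Z_1,\dots,Z_{j-1}$ do not depend on them. By
Lemma~\ref{lem:wegner}, the average of $Z_j$ over these columns is at most $R^{1/2}$. We take
these averages in the order $j=s+1,s,\dots,1$, and find that the conditional expectation of
$\norm{G_{[a,b]}(m,n)}^{1/2}$ is at most $R^{1/2}2^{-s}$. Finally, $s$ is binomial with
parameters $|\mathcal K|$ and $p$, so $\EE\,2^{-s}=(1-p/2)^{|\mathcal K|}$.

(ii) By \eqref{eq:constants}, the interval $I$ lies in $\{|x|\ge9R\}$ and has length at least
$1$. Hence $p\ge e^{-BW^2}$. Let $\gamma=\exp(-C_2W^2)$ with $C_2\ge\max(B+\log4,C_1)$. Then
$p\ge4\gamma$, and for $L\ge\gamma^{-2}$ we have $R\le L$ and $\gamma L\ge\sqrt L$. By (i) and
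Markov's inequality, the probability that one of the two blocks has norm larger than
$e^{-\gamma L}$ is at most
\begin{equation*}
2e^{\gamma L/2}R^{1/2}e^{-p(L-1)/4}\le3R^{1/2}e^{-\gamma L/2}\le3\sqrt L\,e^{-\sqrt L/2}.
\end{equation*}
Since $L\ge e^{2C_2}$, this is at most $L^{-\beta}$ when $C_2$ is also large in terms of $\beta$.
\end{proof}

\appendix

\section{Wegner's estimate}

The following consequence of Wegner's estimate \cite{Weg81} is standard; compare
\cite[Lemma 1]{Bou13} and \cite{AM93}. We include its proof.

\begin{lemma}\label{lem:wegner}
Let $m,n\in[a,b]$, possibly equal. For almost every value of the potentials outside the columns
$m$ and $n$, the expectation of $\norm{G_{[a,b]}(m,n)}^{1/2}$ over the potentials in these
columns is at most $R^{1/2}$.
\end{lemma}

\begin{proof}
Let $J=\{m\}_W\cup\{n\}_W$ and fix the potentials outside $J$. By \eqref{eq:schur},
$G_{[a,b]}(m,n)$ is a block of $D^{-1}$, where $D$ is the sum of $\diag(V_j)_{j\in J}$ and a
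fixed Hermitian matrix. Let $\varepsilon>0$. By \eqref{eq:schur} again, the $j$-th diagonal entry
of $(D-\ii\varepsilon)^{-1}$ equals $(V_j-\zeta_j)^{-1}$, where $\im\zeta_j\ge\varepsilon$ and
$\zeta_j$ does not depend on $V_j$. Its imaginary part has expectation at most
$A_0\int_\RR\im\,(x-\zeta_j)^{-1}\,dx=\pi A_0$. An eigenvalue of $D$ in
$[-\varepsilon,\varepsilon]$ contributes at least $1/(2\varepsilon)$ to
$\im\tr(D-\ii\varepsilon)^{-1}$, and all contributions are positive. Therefore
\begin{equation*}
\PP(\norm{D^{-1}}\ge1/\varepsilon)\le2\varepsilon\,\EE\im\tr(D-\ii\varepsilon)^{-1}
\le4\pi A_0W\varepsilon,
\end{equation*}
and
\begin{equation*}
\EE\norm{D^{-1}}^{1/2}\le\int_0^\infty\min(1,4\pi A_0Wu^{-2})\,du=(16\pi A_0W)^{1/2}\le R^{1/2}.
\qedhere
\end{equation*}
\end{proof}

\section{Two matrix identities}

Schur's formula states that if a block matrix and its lower right block $D_{22}$ are invertible,
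then
\begin{equation}\label{eq:schur}
\begin{bmatrix}D_{11}&D_{12}\\ D_{21}&D_{22}\end{bmatrix}^{-1}
=\begin{bmatrix}(D_{11}-D_{12}D_{22}^{-1}D_{21})^{-1}&\ast\\ \ast&\ast\end{bmatrix}.
\end{equation}

Next, let $a\le m\le k<n\le b$. Write $H_{[a,b]}=H_{[a,k]}\oplus H_{[k+1,b]}-\Gamma$, where
$\Gamma$ has identity blocks at $(k,k+1)$ and $(k+1,k)$ and vanishes elsewhere. With
$G=G_{[a,b]}$ and $G'=G_{[a,k]}\oplus G_{[k+1,b]}$, we have $G-G'=G'\Gamma G=G\Gamma G'$. Since
$G'(m,n)=0$, the $(m,n)$ block of this identity is
\begin{equation}\label{eq:resolvent}
G_{[a,b]}(m,n)=G_{[a,k]}(m,k)\,G_{[a,b]}(k+1,n)=G_{[a,b]}(m,k)\,G_{[k+1,b]}(k+1,n).
\end{equation}

\end{document}
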